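\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newenvironment{fact}{\refstepcounter{equation}\begin{enumerate}%
\item[(\theequation)]}{\end{enumerate}}

\newcommand{\Hs}{\mathcal{H}}
\newcommand{\bd}{\mathrm{bd}}

\begin{document}

\title{Packing cuts and (2,3)-metrics in a planar graph\\ with three holes:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a plane graph with nonnegative integer edge lengths in which all cycles
have even length, and mark three of its faces. Karzanov proved that the
distances between the vertices of each marked face are realized by an integer
packing of cuts and (2,3)-metrics, and that such a packing can be found in
strongly polynomial time. We give a short combinatorial proof of both
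statements. It removes the unmarked faces one at a time, using a single lemma
on two shortest paths that cross at a face.
\end{abstract}

\section{Introduction}\label{sec:intro}

Criteria for the solvability of multiflow problems correspond, by polarity, to
theorems on packing metrics. For planar graphs with demands on one, two or
three faces, the criteria are found in \cite{OS,Ok,K94b}. This note concerns
the integral and algorithmic form of the three-face packing theorem. (For a
recent use of that theorem in network coding, see \cite{LQLL}.)

An \emph{instance} consists of a plane graph $G=(V,E)$, a set $\Hs$ of its
faces, called \emph{holes}, and lengths $\ell:E\to\mathbb Z_{\ge0}$ which are
\emph{cyclically even}, that is, give every cycle an even length. We take $G$
to be connected, since components can be treated separately, and write $d(xy)$
for the distance between $x$ and $y$. Let $\Pi$ be the set of pairs $st$ of
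vertices lying on the boundary of a common hole.

A map from $V$ to the vertex set of a connected graph $K$ with unit lengths
defines a metric on $V$, the distance between the images (distinct vertices
may be at distance zero). For $K=K_{2,3}$ this is a \emph{(2,3)-metric}. For
$K=K_2$ it is a \emph{cut-metric} $m_X$, equal to 1 on the pairs separated by a
set $X\subseteq V$ and to 0 on the others. The packing problem is the following.

\begin{description}
\item[PMP:] Find cut- or (2,3)-metrics $m_1,\dots,m_k$ and nonnegative integers
$\lambda_1,\dots,\lambda_k$ such that $m=\sum_i\lambda_im_i$ satisfies
\begin{equation}\label{eq:pmp}
m(e)\le\ell(e)\quad(e\in E),\qquad\qquad m(st)=d(st)\quad(st\in\Pi).
\end{equation}
\end{description}

Such a sum $m$ is called a \emph{solution}. The first condition implies
$m\le d$ on all pairs. The only packing result that we use without proof is the
one-hole case.

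\begin{fact}\label{eq:one}
For $|\Hs|=1$ there is a solution consisting of cut-metrics (Hurkens, Schrijver
and Tardos \cite{HST}), and a strongly polynomial combinatorial algorithm finds
one (Karzanov \cite{K90}).
\end{fact}

Cut-metrics suffice for two holes as well, by a theorem of Schrijver
\cite{Sch}, and \cite{K90} covers that case too; it is reproved below. For
three holes, Karzanov established the existence of a solution in \cite{K94a}
and the following algorithmic version in \cite{K18}.

\begin{theorem}\label{tm:main}
Every instance with three holes has a solution to PMP, and one can be found in
strongly polynomial time.
\end{theorem}

Our aim is a simpler proof. As in \cite{K18}, we subtract cuts from $\ell$ and
modify $G$ until the holes are its only faces. There this takes three kinds of
reductions, which rest on a classification of shortest paths by type and on a
study of lenses and necklaces \cite[Sects.~3--6]{K18}. Here one observation
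replaces all of these. Two shortest paths that cross properly at a face end on
the same hole and divide the graph into four sectors. If we ignore one of the
other holes and solve the problem, we obtain cuts passing through the face in
two directions. Wherever the ignored hole is, the cuts of one direction miss its
sector, and these can be subtracted.

Several ingredients come from \cite{K18}: reducible cuts, tightness, the
insertion and deletion of edges, the idea of extracting cuts from solutions
with fewer holes, and the final decomposition for three paths of equal length.
The idea of shrinking a face until shortest paths through it stop the process
goes back to the existence proofs \cite{Sch,K94a}. The contribution of this
note is Lemma~\ref{lm:cross} and the way it is used to remove a whole face.

Section~\ref{sec:elem} lists the elementary operations,
Section~\ref{sec:cross} proves the observation above, Section~\ref{sec:faces}
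removes the faces, and Section~\ref{sec:final} treats the remaining graph. The
algorithm is purely combinatorial. We do not try to optimize its running time.

\section{Elementary reductions}\label{sec:elem}

We draw $G$ on the sphere and call the faces outside $\Hs$ \emph{inner}. Loops
and parallel edges are allowed; before applying \eqref{eq:one} they can be
subdivided, using edges of length zero. The closed walk bounding a face $F$ is
denoted by $\bd(F)$, and its subwalks with two edges are the \emph{corners} of
$F$. For a walk $W$ and a function $f$ on the edges, $f(W)$ is the sum of $f$
along $W$.

A \emph{geodesic} is an $s$--$t$ walk of length $d(st)$ with $st\in\Pi$. The
\emph{slack} of an $x$--$y$ walk $W$ is the nonnegative even integer
\[
\Delta(W):=\min\{d(sx)+\ell(W)+d(yt)-d(st):\ st\in\Pi\}.
\]
We call $W$ \emph{tight} if $\Delta(W)=0$, that is, if $W$ is part of a
geodesic. A tight walk is shortest, and its subwalks are tight. The definition
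of slack gives at once:

\begin{fact}\label{eq:short}
Let $\varepsilon$ be an integer with $0\le2\varepsilon\le\min\{\Delta(W),\ell(W)\}$.
If the ends of $W$ are joined by a new edge of length $\ell(W)-2\varepsilon$,
then the lengths stay cyclically even, no distance grows, and the distances on
$\Pi$ do not change. Hence tight walks stay tight.
\end{fact}

A \emph{cut sum} is a combination $\mu=\sum\lambda_Xm_X$ with positive integer
weights. Suppose that $\ell':=\ell-\mu$ is nonnegative on $E$, and let
$d',\Delta'$ refer to $\ell'$. Then $\ell'$ is cyclically even, and evaluating
it on $\ell$-shortest paths shows that
\begin{equation}\label{eq:upper}
d'(xy)\le d(xy)-\mu(xy)\qquad\text{for all }x,y\in V.
\end{equation}

\noindent\textbf{Definition.} A cut sum $\mu$ is \emph{reducible} if
$\ell'\ge0$ and equality holds in \eqref{eq:upper} on $\Pi$.
\medskip

In this case a solution for $\ell'$, increased by $\mu$, is a solution for
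$\ell$.

\begin{lemma}\label{lm:basic}
{\rm(i)} If $\mu$ is reducible, then every $x$--$y$ walk $W$ satisfies
\[
\Delta'(W)\le\Delta(W)-\bigl(\mu(W)-\mu(xy)\bigr).
\]
In particular, a tight walk stays tight and crosses each cut of $\mu$ at most
once.

{\rm(ii)} If $\mu,\nu$ are cut sums and $\mu+\nu$ is a solution, then $\mu$ is
reducible.
\end{lemma}

\begin{proof}
(i) For $st\in\Pi$, the expression minimized in $\Delta(W)$ decreases by at
least $\mu(sx)+\mu(W)+\mu(yt)-\mu(st)\ge\mu(W)-\mu(xy)$. The last difference is
nonnegative, and it is positive if $W$ crosses some cut of $\mu$ twice.

(ii) We have $\ell'\ge\nu$ on $E$, so $d'\ge\nu$, and $\nu=d-\mu$ on $\Pi$.
\end{proof}

Besides subtracting reducible cut sums, we use four operations. In the last
two, $F$ is an inner face and $\bd(F)$ repeats no edge.

\begin{description}
\item[\rm(OP1)] Contract an edge of length zero that is not a loop.

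\item[\rm(OP2)] Given a bridge $e$, subtract the cut $\{e\}$ with weight
$\ell(e)$, which is clearly reducible, and contract $e$.

\item[\rm(OP3)] Delete a \emph{dominating} edge of $F$, that is, an edge at
least as long as the rest of $\bd(F)$. No distance changes. The face $F$ is
absorbed by the hole or inner face on the other side of this edge.

\item[\rm(OP4)] \emph{Fold} a corner of $F$, where $\bd(F)$ has at least three
edges. Let the corner consist of $e=av$ and $e'=vb$, and put
\[
\varepsilon:=\min\{\ell(e),\,\ell(e'),\,\Delta(ee')/2\}.
\]
Glue $e$ and $e'$ together across $F$, from $v$ up to a new vertex $v'$. Thus
$e,e'$ are replaced by edges $av'$, $v'b$, $vv'$ of lengths
$\ell(e)-\varepsilon$, $\ell(e')-\varepsilon$, $\varepsilon$, and the corner
becomes $av'b$. This is done even when $\varepsilon=0$.
\end{description}

Folding is the planar dual of the familiar splitting-off operation. On the
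distances between old vertices, and on parities, it acts like a new edge $ab$
of length $\ell(ee')-2\varepsilon$, so \eqref{eq:short} applies. The choice of
$\varepsilon$ gives the first half of the next statement.

\begin{fact}\label{eq:fold}
A corner that has just been folded is tight or contains an edge of length zero.
Every other corner of $F$ with this property keeps it.
\end{fact}

For the second half, note that no edge of $F$ gets longer, and that a tight
walk through $e$, say, stays tight when $e$ is replaced by $av'v$; then so do
its subwalks.

Under each operation the holes keep their vertices (up to contraction) and may
gain new ones. A solution of the new instance therefore yields one of the old
instance. After a contraction we give the two ends the same image in every
metric, and after a fold we forget $v'$. The triangle inequality verifies
\eqref{eq:pmp} on the edges that were deleted or replaced.

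The next two sections prove the following.

\begin{prop}\label{pr:faces}
Let $h\ge2$, and suppose that a strongly polynomial algorithm solves every
instance with $h-1$ holes by a cut sum. Then any instance with $h$ holes can be
transformed into one without inner faces and bridges, in strongly polynomial
time, by {\rm(OP1)--(OP4)} and subtractions of reducible cut sums.
\end{prop}

\section{Crossing geodesics}\label{sec:cross}

In this section and the next, $|\Hs|=h\ge2$, and the algorithm for $h-1$ holes
is called the \emph{subroutine}.

\begin{lemma}\label{lm:cross}
Let an inner face $F$ be bounded by a simple cycle, with distinct vertices
$x_1,x_2,x_3,x_4$ in this cyclic order. Write $d_{ij}:=d(x_ix_j)$. Suppose that
there are a tight $x_1$--$x_3$ path and a tight $x_2$--$x_4$ path, and that the
integers
\[
\alpha:=\tfrac12(d_{13}+d_{24}-d_{12}-d_{34}),\qquad
\beta:=\tfrac12(d_{13}+d_{24}-d_{23}-d_{14})
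\]
are positive. Then, with one call of the subroutine, we can find a reducible
cut sum of one of two kinds:
\begin{itemize}
\item[\rm(a)] its total weight is $\alpha$, and each cut separates
$\{x_1,x_2\}$ from $\{x_3,x_4\}$;
\item[\rm(b)] its total weight is $\beta$, and each cut separates
$\{x_2,x_3\}$ from $\{x_4,x_1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
A cyclic shift of the indices exchanges $\alpha$ with $\beta$ and (a) with (b),
so the statement is invariant under it. Extend the two tight paths to an
$s_1$--$s_3$ geodesic and an $s_2$--$s_4$ geodesic by attaching simple
$x_i$--$s_i$ paths $R_i$, $i=1,\dots,4$.

\smallskip
\emph{The four sectors.} The paths $R_i$ are pairwise disjoint. Indeed, a common
vertex $z$ of $R_1$ and $R_2$ would satisfy
\begin{align*}
d(zx_1)+d_{13}&=d(zx_3)\le d(zx_2)+d_{23},\\
d(zx_2)+d_{24}&=d(zx_4)\le d(zx_1)+d_{14},
\end{align*}
and the sum of these gives $\beta\le0$. A common vertex of $R_1$ and $R_3$ would
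force $d_{13}=0$, hence $d_{24}\le d_{12}+d_{34}$ and $\alpha\le0$. The other
pairs are symmetric.

Let $H$ be a hole containing $s_1$ and $s_3$. Complete $R_1\cup R_3$ to a simple
closed curve by an arc inside $F$ and an arc inside $H$. This curve separates
$x_2$ from $x_4$, and therefore $s_2$ from $s_4$. The latter two lie on a common
hole, which must then meet the curve in its interior, and so is $H$. Thus
$R_1,\dots,R_4$ are disjoint paths from $F$ to $H$. Prolonged inside $F$ to one
common point and inside $H$ to another, they divide the sphere into four closed
discs, the \emph{sectors}.

Choose a hole $H_0\ne H$. It lies in one sector, and after shifting the indices
we may assume that this is the sector $S$ between $R_1$ and $R_2$. We will
obtain (a). In the picture, $H$ is the outer face and a cut of the required kind
is dashed.

\begin{center}
\begin{tikzpicture}[scale=0.9,font=\small]
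\draw (0,0) circle (2.6);
\draw (45:0.9)--(135:0.9)--(225:0.9)--(315:0.9)--cycle;
\foreach \a/\i in {135/1,45/2,315/3,225/4}{
  \draw[very thick] (\a:0.9)--(\a:2.6);
  \fill (\a:0.9) circle (2pt);
  \fill (\a:2.6) circle (2pt);
  \node at (\a:2.95) {$s_{\i}$};}
\node at (-1.02,0.48) {$x_1$};  \node at (1.02,0.48) {$x_2$};
\node at (1.02,-0.5) {$x_3$};   \node at (-1.02,-0.5) {$x_4$};
\node at (-1.8,1.15) {$R_1$};   \node at (1.8,1.15) {$R_2$};
\node at (1.8,-1.15) {$R_3$};   \node at (-1.8,-1.15) {$R_4$};
\draw[fill=black!12] (0,1.9) circle (0.42);
\node at (0,1.9) {$H_0$};       \node at (0,1.05) {$S$};
\node at (0,0.3) {$F$};         \node at (3.3,0.9) {$H$};
\node at (0,-1.6) {$X$};
\draw[dashed] (-3,0)--(3,0);
\end{tikzpicture}
\end{center}

\emph{Choice of the cuts.} Let $m$ be the solution that the subroutine returns
for the holes $\Hs-\{H_0\}$. Every cut of a connected graph is an edge-disjoint
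union of cuts whose two sides are connected. Splitting the cuts of $m$ in this
way preserves $m$ on $E$ and does not decrease it on any pair, so we still have
a solution. We may therefore assume that all sides are connected.

We have $m\le d$, with equality for $s_1s_3$ and $s_2s_4$, and hence for
$x_1x_3$ and $x_2x_4$. Consequently
\[
m(x_1x_3)+m(x_2x_4)-m(x_1x_2)-m(x_3x_4)\ge2\alpha .
\]
A cut-metric contributes 2 to the left side if it separates $\{x_1,x_2\}$ from
$\{x_3,x_4\}$, and at most 0 otherwise. So the cuts of this kind have total
weight at least $\alpha$ in $m$. Lower their weights to get a cut sum $\mu$ of
total weight exactly $\alpha$, and put $\ell':=\ell-\mu$.

By Lemma~\ref{lm:basic}, $\mu$ is reducible for $\Hs-\{H_0\}$, our two geodesics
are $\ell'$-shortest, and each of them crosses each cut of $\mu$ just once. This
crossing occurs between $x_1$ and $x_3$, or between $x_2$ and $x_4$. Hence the
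side $X$ of the cut that contains $x_3,x_4$ avoids $R_1\cup R_2$. Being
connected, $X$ avoids $S$. Thus $\mu$ vanishes on all pairs of vertices in $S$.

\smallskip
\emph{The ignored hole.} It remains to prove $d'(uw)\ge d(uw)$ for vertices
$u,w\in S$, since $\mu$ is then reducible for $H_0$ too. Let $Q$ be an
$\ell'$-shortest $u$--$w$ path. By treating its pieces separately, we may assume
that no intermediate vertex of $Q$ is in $S$. If $Q$ has no intermediate
vertices, its length has not changed. Otherwise $u,w\in R_1\cup R_2$. If both
are on the same $R_i$, we are done, as $R_i$ is $\ell'$-shortest and its edges
have kept their lengths.

So let $u\in R_1$ and $w\in R_2$. Since $Q$ runs outside $S$, it meets $R_3$ at
a vertex $z$. The first geodesic provides an $\ell'$-shortest walk from $u$ to
$z$ through $x_3$. Therefore
\begin{align*}
d'(uw)&=d'(ux_3)+d'(x_3w)\ \ge\ d'(ux_3)+d'(wx_4)-d_{34}\\
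&=\bigl(d(ux_1)+d_{13}-\alpha\bigr)+\bigl(d(wx_2)+d_{24}-\alpha\bigr)-d_{34}\\
&=d(ux_1)+d_{12}+d(x_2w)\ \ge\ d(uw).\qedhere
\end{align*}
\end{proof}

\section{Elimination of inner faces}\label{sec:faces}

Folding makes the corners of a face tight, unless an edge shrinks to zero. The
next lemma does the same for longer parts of the boundary.

\begin{lemma}\label{lm:extend}
Let an inner face $F$ be bounded by a simple cycle, and let $W=eBe'$ be a simple
path in this cycle, with first edge $e$, last edge $e'$ and $\ell(B)>0$.
Suppose that $eB$ and $Be'$ are tight but $W$ is not. Then, with one call of the
subroutine, we can find a reducible cut sum whose subtraction makes $W$ tight
or gives $B$ length zero.
\end{lemma}

\begin{proof}
Let $e=x_1x_2$, $e'=x_3x_4$ and $\Delta:=\Delta(W)>0$. The tightness of $eB$
gives $\Delta\le2\ell(e')$, and likewise $\Delta\le2\ell(e)$. So
$\Delta\le\ell(W)$. Draw inside $F$ a temporary edge $g=x_1x_4$ of length
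$\ell(W)-\Delta$. By \eqref{eq:short}, the paths $eB$ and $Be'$ are tight in
$G+g$, so they and their subpaths are shortest there. Hence
Lemma~\ref{lm:cross} applies in $G+g$ to the face bounded by $W$ and $g$, with
\[
\alpha=\ell(B),\qquad \beta=\tfrac12\bigl(\ell(W)-d_{14}\bigr)\ge\Delta/2 .
\]
The resulting cut sum $\mu$ is reducible in $G$ as well: removing $g$ leaves $d$
unchanged on $\Pi$ and cannot decrease $d'$.

In case (a) every cut meets $B$, so $\mu(B)\ge\ell(B)$ and $B$ gets length zero.
In case (b) every cut contains $e$ and $e'$, while $\mu(x_1x_4)=0$. Then
$\mu(W)-\mu(x_1x_4)\ge2\beta\ge\Delta$, and $W$ becomes tight by
Lemma~\ref{lm:basic}(i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:faces}]
We proceed in phases, each of which lowers the number of inner faces by one.
Before each phase, and after the last, all bridges are removed by (OP2).

\smallskip
\emph{A phase.} Choose an inner face $F$ with the least number $k$ of edges. If
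$k\le2$, a longest edge of $F$ is dominating; delete it and end the phase.
Otherwise fold each of the $k$ corners once. Now $\bd(F)$ is a simple cycle on
$k$ new vertices, and by \eqref{eq:fold},

\begin{fact}\label{eq:inv}
each corner of $F$ is tight or contains an edge of length zero.
\end{fact}

\noindent Then repeatedly perform the first applicable step of the following
three.

\begin{enumerate}
\item If $F$ has a dominating edge, delete it and end the phase.

\item If $F$ has an edge of length zero, contract it and fold the one new
corner. (A triangle with an edge of length zero falls under Step~1, so at least
three edges remain.)

\item Take a minimal non-tight simple path $W$ in $\bd(F)$, and subtract the cut
sum given by Lemma~\ref{lm:extend}.
\end{enumerate}

Steps 2 and 3 keep $\bd(F)$ a simple cycle, and they preserve \eqref{eq:inv} by
\eqref{eq:fold} and Lemma~\ref{lm:basic}(i). To see that Step~3 can be carried
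out, remove any one edge from $\bd(F)$. The remaining path is not tight, for
otherwise it would be shortest and the removed edge would be dominating. So $W$
exists. All edges of $F$ have positive length at this point, so all corners are
tight and $W$ has at least three edges. By its minimality, $W$ satisfies the
hypotheses of Lemma~\ref{lm:extend}.

\smallskip
\emph{Convergence.} Step~2 lowers the number of edges of $F$, so it occurs fewer
than $k$ times. Step~3 either creates an edge of length zero on $F$, and is then
followed by Step~1 or~2, or lowers the number of non-tight paths in $\bd(F)$,
which is at most $k^2$. Thus a phase has $O(k^3)$ steps.

We must also bound the growth of $G$. A phase increases the number of edges by
at most $k$, since each fold after the first $k$ is paired with a contraction.
If the phase starts with $N$ edges and $j$ inner faces, then $k\le2N/j$ by the
choice of $F$, so it ends with at most $N(j+2)/j$ edges. The input graph has
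$f\le|E|$ inner faces, and
\[
\prod_{j=1}^{f}\frac{j+2}{j}=\frac{(f+1)(f+2)}2 .
\]
Hence all graphs that occur have $O(|E|^3)$ edges.

Each step needs shortest path computations, elementary graph operations and at
most one call of the subroutine. Outside the subroutine we only add, subtract
and compare integers, and halve even ones. The total length of the edges never
increases, except that a temporary edge may at most double it. So the whole
process is strongly polynomial.
\end{proof}

\section{The remaining graph and the proof of
Theorem~\ref{tm:main}}\label{sec:final}

\begin{lemma}\label{lm:theta}
Let $G$ be bridgeless with two or three faces. Then $d$ can be written, in
strongly polynomial time, as a nonnegative integer combination of cut- and
(2,3)-metrics. For two faces, cut-metrics suffice.
\end{lemma}

\begin{proof}
By Euler's formula, $G$ is a cycle, or two cycles with one common vertex, or
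three openly disjoint paths with common ends. In all cases we regard $G$ as the
union of three $s$--$t$ paths $P_1,P_2,P_3$, allowing $s=t$ and paths without
edges. Let $P_1$ be the shortest, of length $b$; so $b=0$ when $s=t$. We view
the edges as segments, so that $d$ is defined for all their points.

\smallskip
\emph{Equalizing the lengths.} Let $\ell(P_2)=b+2a$ and $c:=a+b$. The circle
$C=P_2\cup P_1$ has length $2c$, and it is isometric in $G$ because
$\ell(P_3)\ge b$. Parametrize $C$ by length, starting from $s$ along $P_2$, and
let $X_\theta$ be the half-circle $(\theta,\theta+c)$. The distance between two
points of $C$ is the measure of the set of $\theta\in(0,c)$ for which $X_\theta$
separates them. Shrink each of the opposite arcs $[0,a]$ and $[c,c+a]$ to a
point. This gives $P_2$ length $b$, and on $C$ the new distance $d'$ satisfies
\begin{equation}\label{eq:circle}
d=d'+\int_0^a m_{X_\theta}\,d\theta .
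\end{equation}
The sets $X_\theta$ with $0<\theta<a$ avoid $P_3$, the distances between points
of $P_3$ are unchanged, and every path from $P_3$ to $C$ passes through $s$ or
$t$. So \eqref{eq:circle} holds on all of $G$. As a metric on $V$, the integrand
changes at only $O(|V|)$ values of $\theta$, all integers. The integral is
therefore a cut sum with $O(|V|)$ terms, which are found by sorting these
values. Treat $P_3$ in the same way. If $b=0$, nothing is left; this covers the
case of two faces.

\smallskip
\emph{Three paths of length $b>0$} (cf.\ \cite[Sect.~7]{K18}). Let $K_{2,3}$
have parts $\{\sigma,\sigma'\}$ and $\{\tau_1,\tau_2,\tau_3\}$. For
$0<\theta<b/2$, map the vertices within distance $\theta$ of $s$ to $\sigma$,
those within distance $\theta$ of $t$ to $\sigma'$, and the other vertices of
$P_i$ to $\tau_i$. Let $m_\theta$ be the resulting (2,3)-metric.

Consider vertices $x,y$ with $p:=d(sx)\le q:=d(sy)$. For all but finitely many
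$\theta$, the value $m_\theta(xy)$ is the number of the points
$\theta,b-\theta$ lying in $(p,q)$, plus 2 if $x,y$ are on different paths and
$\theta<\min\{p,b-q\}$. Its integral over $\theta$ is $q-p$ for vertices on the
same path, and $\min\{p+q,\,2b-p-q\}$ otherwise. Thus
\[
d=\int_0^{b/2}m_\theta\,d\theta .
\]
The integrand changes only at the integers $\min\{d(sx),d(xt)\}$, $x\in V$. Let
$r$ be the largest of them. The integral over $(0,r)$ is an integer combination
of at most $|V|$ (2,3)-metrics. For $\theta>r$ only $\sigma$ and $\sigma'$ are
used, so $m_\theta$ is twice a cut-metric, and this cut-metric receives the
integer weight $b-2r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:main}]
The metric $m=d$ satisfies \eqref{eq:pmp}, so Lemma~\ref{lm:theta} solves the
instances produced by Proposition~\ref{pr:faces} for $h=2$ and $h=3$. Their
solutions are carried back to the input as described in
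Section~\ref{sec:elem}. With \eqref{eq:one} as the subroutine, we obtain a
strongly polynomial algorithm that solves every two-hole instance by a cut sum.
With that algorithm as the subroutine, we obtain the theorem.
\end{proof}

\end{document}
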